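# Limits of Cloaking by Generalized Polarization Tensors Vanishing Structures: Rough Isotropic Composites in Dimensions Three and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in dimension $n\ge3$ no isotropic coating of bounded contrast can cancel all the Generalized Polarization Tensors of a structure containing an interface between two homogeneous materials. The coating may be any measurable function tailored to the object, and the interface may be arbitrarily rough. More precisely, the $j$-th singular value of the perturbation of the Dirichlet-to-Neumann map is at least $\exp(-Cj^{1/(n-1)})$, which is the optimal order. No unique continuation property of the medium is assumed.

**AMS subject classifications.** 35R30, 35B30, 35J15

**Key words.** cloaking, generalized polarization tensor, inverse conductivity problem, Carleman estimate

## 1 Introduction

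An inclusion is invisible to electrostatic measurements exactly when all its Generalized Polarization Tensors (GPTs) vanish. Change of variables schemes achieve invisibility, or approximate it, with anisotropic materials [12, 19]. Ammari, Kang, Lee and Lim [3] enhanced the near-cloak by isotropic coatings which cancel the GPTs up to order $N$. They also observed that infinitely many layers cancelling all the GPTs would give a perfect cloak, and left the existence of such structures open. For finite $N$, existence was proved by Sun and Deng [24], and noncircular examples were found in [9]. Isotropic approximations of cloaks are constructed in [10, 11].

In the plane, the theorem of Astala and Päivärinta [4] rules out invisible isotropic structures of bounded contrast. For $n\ge3$, uniqueness is known for piecewise analytic conductivities [20], for inclusions in a known background [14, 16], for $W^{1,2}$ conductivities [6], and for $C^\alpha$ conductivities with $\alpha>\sqrt3-1$ [7]. These results need regularity throughout the medium, or unique continuation from the boundary to the inclusion. Uniqueness is now known to be false for bounded measurable isotropic conductivities [23], even in $W^{1,p}$ with $p<2$ [8]. So there is no general uniqueness theorem to prevent a sufficiently intricate isotropic coating from making a given object invisible.

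In this paper we show that this does not happen. Let $\sigma$ be a measurable scalar conductivity, bounded above and below. Assume only that, relative to some connected open set on which it is not constant, $\sigma$ attains its maximum or its minimum on a whole ball. We prove that the singular values of the difference of Dirichlet-to-Neumann (DtN) maps satisfy
$$s_j(\Lambda_\sigma-\Lambda_1)\ge \exp\big(-Cj^{1/(n-1)}\big),\qquad j\ge1 .$$
In particular the GPTs cannot all vanish, and cannot even decay super-exponentially. One interface between two homogeneous materials, anywhere in the structure, is enough. The result also covers every composite of finitely many materials whose phases have interior points, however the phases are interlaced.

Our approach is to assume that the bound fails and to recover from this a substitute for unique continuation, valid up to a small codimension. It uses complex exponentials as in [25] and complex quasi-momenta as in [26]. Estimating small singular values through a Grushin determinant and Harnack's inequality comes from non-selfadjoint spectral theory [13, 22]. Partial inverses were used for the Calderón problem in [6, 7]. The last step uses the energy inequalities of [15, 17] and the duality behind localized potentials [14].

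The paper is organized as follows. Section 2 relates the GPTs to the DtN map and defines almost invisible structures. In Section 3 we prove a Carleman estimate for them. In Section 4 we show that their solutions depend almost locally on the incident field. In Section 5 we deduce that they produce almost no reflection inside a homogeneous region. Section 6 contains the main theorem and Section 7 gives examples. We end with a short conclusion.

## 2 GPTs and almost invisible structures

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded Lipschitz domain. Let $\sigma$ be a measurable scalar function with $K^{-1}\le\sigma\le K$ and $\sigma=1$ outside $\Omega$. Put
$$L=-\nabla\cdot\sigma\nabla,\qquad E=\Lambda_\sigma-\Lambda_1:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega).$$
The singular value $s_j(E)$ is the infimum of the norms of $E$ on subspaces of codimension less than $j$. Through the trace, we also regard $E$ as an operator from $H^1$ to $H^{-1}$. Functions are complex valued and $\langle\cdot,\cdot\rangle$ is bilinear. We write $\mathcal P_k$ for the harmonic polynomials of degree at most $k$, so that $\dim\mathcal P_k\sim 2k^{n-1}/(n-1)!$.

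We call $\sigma$ *almost invisible* if there is no $C$ such that $s_j(E)\ge\exp(-Cj^{1/(n-1)})$ for all $j\ge1$.

To relate this to the GPTs, let $\Omega$ be a ball $B_R$ centered at the origin. For a harmonic polynomial $H$, let $u_H$ solve $Lu_H=0$ in $\mathbb R^n$ with $u_H-H\to0$ at infinity. The contracted GPTs [2, 3] are the values of
$$M(H,H')=\int(\sigma-1)\nabla u_H\cdot\nabla H'=\langle Eu_H,H'\rangle .$$
Let $M_{kl}$ be the restriction of $M$ to homogeneous polynomials of degrees $k$ and $l$, normed in $L^2(\partial B_1)$. If $\Lambda^e>0$ is the exterior DtN map, then
$$(\Lambda_\sigma+\Lambda^e)u_H=(\Lambda_1+\Lambda^e)H\quad\text{on }\partial\Omega,$$
so $H\mapsto u_H$ extends to an isomorphism of $H^{1/2}(\partial\Omega)$. Restricting to those $H$ with no terms of degree below $k$, which is $O(k^{n-1})$ conditions, we obtain
$$\|M_{kl}\|\le C_\epsilon\,\epsilon^{k+l}\ \text{ for every }\epsilon>0\quad\Longrightarrow\quad\sigma\text{ is almost invisible.}\tag{2.1}$$

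**In Sections 3–5 we assume that $\sigma$ is almost invisible.** Then for each $q\in\mathbb N$ there is $j_q$ with $s_{j_q}(E)<\exp(-q^2j_q^{1/(n-1)})$. From now on $m$ tends to infinity along the sequence $m_q=\lceil q\,j_q^{1/(n-1)}\rceil$. By the spectral theorem, $E=E'+E''$ with $E',E''$ selfadjoint and
$$r:=\operatorname{rank}E'=o(m^{n-1}),\qquad\|E'\|\le\|E\|,\qquad\|E''\|\le e^{-qm/2}.\tag{2.2}$$

We say that an inequality holds *for most* elements of a space if, for large $m$, it holds on a subspace defined by $o(m^{n-1})$ continuous linear conditions. This property survives composition with linear maps, and the conjunction of a number of inequalities that does not depend on $m$. By (2.2), for every fixed $M>0$,
$$\|E\varphi\|\le e^{-Mm}\|\varphi\|\quad\text{for most }\varphi.\tag{2.3}$$

We shall use the following exact relation between $L$ and the Laplacian. For $v\in H^1_{\rm loc}$, write $v=h+v_0$ in $\Omega$, with $h$ harmonic and $v_0\in H^1_0(\Omega)$. Let $\tilde h$ solve $L\tilde h=0$ in $\Omega$ with the same trace as $h$. Let $\mathcal A$ be the positive operator on $H_0^1(\Omega)$ which represents $\int\sigma\nabla v\cdot\nabla v'$ with respect to $\int\nabla v\cdot\nabla v'$. Define
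$$Tv=\tilde h+\mathcal A^{-1/2}v_0\ \text{ in }\Omega,\qquad Tv=v\ \text{ outside }\Omega.$$
Then $T$ is invertible and $Tv-v\in H_0^1(\Omega)$. If $v$ or $v'$ has compact support, then
$$\langle(L-E)Tv,Tv'\rangle=\int\nabla v\cdot\nabla v'.\tag{2.4}$$
In particular $LTh=Eh$ whenever $h$ is harmonic in $\mathbb R^n$.

## 3 A Carleman estimate up to small codimension

**Proposition 3.1.** *Let $\overline\Omega\subset B_R$, $a\in\mathbb R^n\setminus\{0\}$ and $\epsilon>0$. For most $w\in H^1_0(B_R)$,*
$$\|e^{-ma\cdot x}w\|_{H^1(\mathbb R^n)}\le e^{\epsilon m}\,\|e^{-ma\cdot x}Lw\|_{H^{-1}(\mathbb R^n)}.\tag{3.1}$$

Before the proof, we point out where the hypotheses enter. Invisibility makes a certain determinant free of zeros. Isotropy gives an upper bound for this determinant, which is almost attained at one point. Harnack's inequality then turns the upper bound into a lower bound.

*Proof. Step 1. A determinant without zeros.* After a dilation, $R=1$. Write $ma=\lambda\theta$ with $|\theta|=1$. We work on the cube $(-\pi,\pi)^n$, with quasi-periodic functions whose frequencies lie in $\Xi=\xi_0+\mathbb Z^n$. Let $\mathcal D=-i\nabla$ and, for $z\in\mathbb C$,
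$$L(z)=(\mathcal D+z\theta)\cdot\sigma(\mathcal D+z\theta).$$
This is the conjugate of $L$ by $e^{iz\theta\cdot x}$. We conjugate $E,E',E''$ and $T$ in the same way, which is possible because they act only on $\overline\Omega$.

For $\sigma=1$ the operator $L(z)$ is diagonal, with entries $d_\xi(z)=(\xi+z\theta)\cdot(\xi+z\theta)$, $\xi\in\Xi$. The zeros of $d_\xi$ are $-\xi\cdot\theta\pm i|\xi-(\xi\cdot\theta)\theta|$, and they have modulus $|\xi|$. We fix a generic $\xi_0$, so that all these zeros are nonreal and distinct. By (2.4), $L(z)-E(z)$ equals $\operatorname{diag}(d_\xi(z))$ up to entire invertible factors on both sides.

Let $|z|<8\lambda$ and put $\mathcal L(z)=L(z)-E''(z)$. By (2.2), $\|E''(z)\|$ is eventually smaller than $e^{-Mm}$ for every $M$. Factor $E'(z)=Y_1(z)Y_2(z)$ through $\mathbb C^r$. Here $Y_1,Y_2$ are entire, of norm at most $e^{C\lambda}$, and bounded uniformly in $m$ at $z=0$. Put
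$$\mathbb B(z)=\begin{bmatrix}\mathcal L(z)&Y_1(z)\\ Y_2(z)&I_r\end{bmatrix}.$$
The Schur complement of $I_r$ is $L(z)-E(z)$. Hence $\mathbb B(z)^{-1}$ has poles exactly at the zeros of the $d_\xi$. These poles are simple, with residues of rank one.

Let $\ell=100K^2\lambda$. Let $P$ be the projection onto the frequencies $|\xi|\le\ell$, let $Q=I-P$, and let $N=\operatorname{rank}P\asymp\lambda^n$. For $u=Qu$ we have $\|u\|_2\le\ell^{-1}\|\nabla u\|_2$, and therefore
$$\operatorname{Re}\langle\mathcal L(z)u,\bar u\rangle\ge(2K)^{-1}\|\nabla u\|_2^2 .$$
So the block $Q\mathcal LQ$ is invertible. Let $S(z)$ and $\mathbb S(z)$ be its Schur complements in $\mathcal L(z)$ and in $\mathbb B(z)$. They are holomorphic matrices of sizes $N$ and $N+r$. Put $\Gamma=P\sigma P$, $\ \tilde d_\xi=d_\xi/\ell^2$, and
$$X=\ell^{-2}\Gamma^{-1}S,\qquad\mathbb X=(\ell^{-2}\Gamma^{-1}\oplus I_r)\,\mathbb S,\qquad F(z)=\frac{\det\mathbb X(z)}{\prod_{|\xi|\le\ell}\tilde d_\xi(z)}.$$
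The matrix $\mathbb S$ is singular exactly where $\mathbb B$ is, and $\mathbb S^{-1}$ is a compression of $\mathbb B^{-1}$. Thus $\det\mathbb S$ has a simple zero at each zero of the denominator of $F$, and no other zeros. It follows that $\log|F|$ is harmonic in $|z|<8\lambda$.

*Step 2. The upper bound.* Let $\hat\sigma(\beta)$, $\beta\in\mathbb Z^n$, be the Fourier coefficients of $\sigma$ on the cube. They are square summable, so dominated convergence gives
$$\|P\sigma Q\|_{HS}^2\le CN\sum_\beta|\hat\sigma(\beta)|^2\min(1,|\beta|/\ell)=o(N).\tag{3.2}$$
Since $\sigma$ is scalar, the $(\xi,\xi')$ entry of $PL(z)P$ is
$$\hat\sigma(\xi-\xi')\,d_{\xi'}(z)+\hat\sigma(\xi-\xi')\,(\xi-\xi')\cdot(\xi'+z\theta).$$
The second term has Hilbert–Schmidt norm $o(\ell^2\sqrt N)$, again by dominated convergence. By coercivity, the term $PLQ(QLQ)^{-1}QLP$ has Hilbert–Schmidt norm at most $C\ell^2\|P\sigma Q\|_{HS}$. The contribution of $E''$ is negligible. Hence, uniformly in $z$,
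$$\|X(z)-\operatorname{diag}(\tilde d_\xi(z))\|_{HS}=o(\sqrt N).$$

Fix $\tau\in(0,1)$. The function $s\mapsto\log(s^2+\tau^2)$ is Lipschitz. Hadamard's inequality and the Cauchy–Schwarz inequality therefore give
$$\log\det(X^*X+\tau^2)\le\sum_{|\xi|\le\ell}\log(|\tilde d_\xi|^2+\tau^2)+o(N).$$
The difference $\mathbb X-X\oplus I_r$ has rank at most $2r$ and norm at most $e^{C\lambda}$, and $r\lambda=o(N)$. By interlacing of singular values, the same bound holds with $\mathbb X$ in place of $X$. We rewrite it as
$$2\log|F(z)|+\sum_j\log\Big(1+\frac{\tau^2}{s_j(\mathbb X(z))^2}\Big)\le g_\tau(z)+o(N),\tag{3.3}$$
where $g_\tau=\sum_{|\xi|\le\ell}\log(1+\tau^2|\tilde d_\xi|^{-2})$.

We have $\log(1+s^2)\le4s^{1/2}$, and $d_\xi$ is a monic quadratic in $z$. So the average of $g_\tau$ over any disc of radius $\eta\lambda$ is at most $C_\eta\tau^{1/2}N$. We use the mean value property of $\log|F|$, and let first $m\to\infty$ and then $\tau\to0$. This gives
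$$\log|F(z)|\le o(N)\qquad\text{for }|z|\le7\lambda.\tag{3.4}$$

*Step 3. The lower bound at the center.* At $z=0$,
$$\det\mathbb S=\det S\cdot\det(I_r-Y_2\mathcal L^{-1}Y_1).$$
The inverse of the last matrix is $I_r+Y_2(L(0)-E(0))^{-1}Y_1$, which is bounded uniformly in $m$. So its determinant has modulus at least $C^{-r}$.

Next, $\mathcal L(0)\ge(1-o(1))L(0)>0$. For $g=Pg$, use the current $\mathcal D|\mathcal D|^{-2}g$ in the dual variational principle for $\langle L(0)^{-1}g,\bar g\rangle$. We get
$$S(0)^{-1}=P\mathcal L(0)^{-1}P\le(1+o(1))\,|\mathcal D|^{-1}W|\mathcal D|^{-1},\qquad W_{\xi\xi'}=\widehat{\sigma^{-1}}(\xi-\xi')\frac{\xi\cdot\xi'}{|\xi||\xi'|}.$$
By dominated convergence, $\|W-P\sigma^{-1}P\|_{HS}=o(\sqrt N)$. Also $P\sigma^{-1}P\,\Gamma=P-P\sigma^{-1}Q\sigma P$. With (3.2), this shows that $\|W\Gamma-I\|_{HS}=o(\sqrt N)$. Hence
$$\det(W\Gamma)\le\exp\big(\sqrt N\,\|W\Gamma-I\|_{HS}\big)=e^{o(N)},$$
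and so $\log|F(0)|\ge-o(N)$. From (3.4) and Harnack's inequality we obtain
$$\log|F(z)|\ge-o(N)\qquad\text{for }|z|\le2\lambda.\tag{3.5}$$

*Step 4. Conclusion.* Fix a small $\eta>0$, and let $\tau=\tau_m\ge1/\lambda$ tend to zero so slowly that (3.3) remains valid. Choose $z$ with $|z+i\lambda|\le\eta\lambda$ and $g_\tau(z)=o(N)$. By (3.5), the sum in (3.3) is $o(N)$. Each singular value below $e^{-\eta\lambda}$ contributes at least $\eta\lambda$ to this sum. So $\mathbb X(z)$ has only $o(\lambda^{n-1})$ such singular values, and by interlacing the same is true of $X(z)$.

Thus $\|Pu\|_2\le Ke^{\eta\lambda}\|S(z)Pu\|_2$ for most $u$. The identities
$$SPu=P\mathcal Lu-P\mathcal LQ(Q\mathcal LQ)^{-1}Q\mathcal Lu,\qquad Qu=(Q\mathcal LQ)^{-1}Q(\mathcal Lu-\mathcal LPu)$$
then give $\|u\|_{H^1}\le\lambda^Ce^{\eta\lambda}\|\mathcal L(z)u\|_{H^{-1}}$. We absorb $E''(z)$ into the left side and take $u=e^{-iz\theta\cdot x}w$. Replacing $z$ by $-i\lambda$ in the weights costs at most $\lambda^Ce^{4\eta\lambda}$. For small $\eta$ this gives (3.1). $\square$

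## 4 Locality of the transfer of harmonic functions

Let $\mathcal N$ be the set of $\omega\in\mathbb C^n$ whose real and imaginary parts are orthonormal. Let $d\omega$ be its rotation invariant probability measure. This measure is also invariant under $\omega\mapsto e^{it}\omega$.

Every homogeneous harmonic polynomial $p_k$ of degree $k$ can be written as
$$p_k(y)=\int_{\mathcal N}(\omega\cdot y)^kg_k(\omega)\,d\omega,\qquad|g_k|\le C_0^{k+1}\|p_k\|_{L^2(B_1)},\tag{4.1}$$
where $g_k(\omega)$ is a fixed multiple of $p_k(\bar\omega)$ and $C_0\ge1$ depends only on $n$. Indeed, by Schur's lemma the map $p_k\mapsto\int(\omega\cdot y)^kp_k(\bar\omega)\,d\omega$ is a scalar. Taking $p_k=(\omega_0\cdot y)^k$ and $y=\bar\omega_0$ shows that this scalar is $2^{-k}\int|\omega\cdot\bar\omega_0|^{2k}d\omega$, which is bounded below independently of $k$.

**Lemma 4.1.** *Fix $x_0\in\mathbb R^n$, $\delta\in(0,1)$ and $A\ge1$. For most $p\in\mathcal P_{Am}$,*
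$$\|Tp\|_{H^1(B(x_0,\delta))}\le e^m\|p\|_{L^2(B(x_0,2\delta))}.$$

*Proof.* Let $x'\in\overline B(x_0,\delta)$ and normalize $\|p\|_{L^2(B(x',\delta))}=1$. The homogeneous parts of $p(x'+y)$ satisfy $\|p_k\|_{L^2(B_1)}\le\delta^{-k-n/2}$. Put $b=2AC_0/\delta$. Since $g_k(e^{it}\omega)=e^{-ikt}g_k(\omega)$, (4.1) gives
$$p(x)=\int_{\mathcal N}e^{bm\,\omega\cdot(x-x')}g(\omega)\,d\omega,\qquad g=\sum_{k\le Am}\frac{k!}{(bm)^k}g_k,\qquad|g|\le2C_0\delta^{-n/2}.$$

Choose $B_R\supset\overline\Omega\cup B(x_0,2)$. Split $\mathcal N$ into finitely many small pieces $\mathcal N_j$ and pick $\omega_j\in\mathcal N_j$. This splits $p$ into entire harmonic functions $h_j$ which depend linearly on $p$. If the pieces are small enough, independently of $m$, then
$$|h_j|+|\nabla h_j|\le e^{m/8}e^{ma_j\cdot(x-x')}\quad\text{in }B_R,\qquad a_j=b\operatorname{Re}\omega_j .$$
The function $w_j=Th_j-h_j$ belongs to $H^1_0(\Omega)$, and
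$$Lw_j=Eh_j+\nabla\cdot\big((\sigma-1)\nabla h_j\big).$$
By (2.3) and Proposition 3.1, $\|e^{-ma_j\cdot(x-x')}w_j\|_{H^1}\le e^{m/3}$ for most $p$. Summing over $j$, we find that the $H^1$ norm of $Tp$ on $B(x',1/(4b))$ is at most $e^{2m/3}$. Finitely many such balls cover $B(x_0,\delta)$. $\square$

Lemma 4.1 allows us to transfer functions which are harmonic only locally. From now on $\delta$ is small and fixed before $m\to\infty$. **The constants $C$ and the exponents $\kappa>0$ do not depend on $\delta$ or $m$.** A factor which depends on $\delta$ and grows polynomially in $m$ is at most $2^m$ for large $m$, and is absorbed into $C^m$.

**Lemma 4.2.** *Let $O$ be a bounded open set. Consider the bounded harmonic functions $f$ on $\{\operatorname{dist}(x,O)<1\}$, with the supremum norm $\|f\|$. There is a linear map $f\mapsto T_\delta f\in H^1(O)$, depending on $m$, such that for most $f$,*
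$$\|LT_\delta f\|_{H^{-1}(O)}+\|T_\delta f-f\|_{H^1(O\setminus\overline\Omega)}\le(C\delta)^m\|f\|,\tag{4.2}$$
*and, for every open $O'\subset O$,*
$$\|T_\delta f\|_{H^1(O')}\le C^m\sup_{\operatorname{dist}(x,O')<3\delta}|f(x)|+(C\delta)^m\|f\|.\tag{4.3}$$

*Proof.* Take finitely many points $x_j\in\overline O$ and functions $\chi_j\in C_c^\infty(B(x_j,\delta))$ with $\sum\chi_j=1$ on $\overline O$. Let $p^j$ be the Taylor polynomial of $f$ of degree $m$ at $x_j$. Then $f-p^j$ and its gradient are at most $(C\delta)^m\|f\|$ on $B(x_j,4\delta)$. Define
$$T_\delta f=\sum_j\chi_j\,Tp^j .$$
Apply Lemma 4.1 to $p^j-p^{j'}$ whenever $|x_j-x_{j'}|<2\delta$. For most $f$ we get
$$\|T_\delta f-Tp^j\|_{H^1(O\cap B(x_j,\delta))}\le(C\delta)^m\|f\| .$$
Now (4.2) follows from $LTp^j=Ep^j$, from (2.3), and from $Tp^j=p^j$ outside $\Omega$. Lemma 4.1 applied to $p^j$ gives (4.3). $\square$

## 5 Absence of reflection in a homogeneous region

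Suppose that $\sigma$ equals a constant $c$ in some ball. Put $\rho=8C_0+4$. After a translation and a dilation, $\sigma=c$ in $B_{9\rho}$.

Let $G$ and $G_\sigma$ be the finite energy inverses of $-\Delta$ and $L$ in $\mathbb R^n$. For a source $\mu\in L^2(B_1)$, the *reflected field*
$$\mathcal R\mu=G_\sigma\mu-c^{-1}G\mu$$
is harmonic in $B_{9\rho}$.

**Proposition 5.1.** *For every $M>0$ and all large $m$, there is a closed subspace $V\subset L^2(B_1)$ of codimension at most $2\dim\mathcal P_m$ such that*
$$\|\mathcal R\mu\|_{L^2(B_1)}\le e^{-Mm}\|\mu\|_{L^2(B_1)},\qquad\mu\in V.$$

The proof rests on the fact that a reflected field can be read off from any single ray. Let $\Sigma=\{3\rho<|x|<8\rho\}$. A harmonic function $v$ on $\Sigma$ splits uniquely as $v^{\rm reg}+v^{\rm sing}$, where $v^{\rm reg}$ is harmonic in $B_{8\rho}$, and $v^{\rm sing}$ is harmonic in $|x|>3\rho$ and decays at infinity.

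**Lemma 5.2.** *For $x\in B_2$ and any unit vector $e$,*
$$|v^{\rm reg}(x)|\le C\|v\|_{L^2(\Sigma)}^{1-\kappa}\Big(\sup_{5\rho\le t\le6\rho}|v(x+te)|\Big)^\kappa .$$

*Proof.* Expand $v$ in solid harmonics centered at $x$. This shows that $t\mapsto v(x+te)$ extends to a Laurent series in the annulus $4\rho<|t|<7\rho$ of $\mathbb C$, where it is bounded by $C\|v\|_{L^2(\Sigma)}$. The terms coming from $v^{\rm sing}$ have degree at most $2-n<0$. So the constant term is $v^{\rm reg}(x)$. Apply the two-constants theorem in the annulus slit along $[5\rho,6\rho]$, and average over the circle $|t|=9\rho/2$. $\square$

*Proof of Proposition 5.1.* Let $\|\mu\|_2=1$ and $u=G_\sigma\mu$. Fix $B_R\supset\overline\Omega\cup B_{9\rho}$. All the functions constructed below depend linearly on $\mu$.

*Step 1. The far field of $u$.* The multipole moments of $u$ are
$$\mathfrak m(p)=\int_{\partial B_{2R}}(u\,\partial_rp-p\,\partial_ru)=\int\mu\,Tp-\langle Eu,p\rangle,\tag{5.1}$$
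where $p$ is a harmonic polynomial. The second equality is Green's formula. We impose the $\dim\mathcal P_m$ conditions
$$\mathfrak m(p)=0,\qquad p\in\mathcal P_m.\tag{5.2}$$

Put $A=\lceil\log_2(1/\delta)\rceil$. Define $\psi\in\mathcal P_{Am}$ by $\int_{B_2}\psi p=\mathfrak m(p)$ for all $p\in\mathcal P_{Am}$, and let $f=G(\psi1_{B_2})$. Outside $B_2$, the function $f$ is the multipole series of $u$ truncated after order $Am$. Therefore
$$|u-f|+|\nabla(u-f)|\le C2^{-Am}\le C\delta^m\qquad\text{for }|x|\ge3R.\tag{5.3}$$

By Lemma 4.1, the map $T$ from $\mathcal P_{Am}\subset L^2(B_2)$ to $L^2(B_1)$ is the sum of an operator of norm at most $Ce^m$ and an operator of rank $o(m^{n-1})$. The same is true of its transpose. With (5.1) and (2.3), this gives $\|\psi\|_{L^2(B_2)}\le e^{2m}$ for most $\mu$. Hence
$$|f(x)|\le C^m\qquad\text{for }|x|\ge3.\tag{5.4}$$

*Step 2. The far field determines $u$ in $\Sigma$.* Let $T_\delta$ be given by Lemma 4.2 with $O=\{\rho<|x|<4R\}$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ for $2\rho\le|x|\le3R$, and put $w=\chi(u-T_\delta f)$. By (4.2), (4.3), (5.3) and (5.4), for most $\mu$ we have $Lw=g_1+g_2$ with
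$$\operatorname{supp}g_1\subset\overline B_{2\rho},\qquad\|g_1\|_{H^{-1}}\le C^m,\qquad\|g_2\|_{H^{-1}}\le(C\delta)^m .$$
Apply Proposition 3.1 in $B_{4R}$ with the weight $e^{m\tau\theta\cdot x}$, where $|\theta|=1$ and $e^{-\tau}=\delta^{1/(5R+1)}$. For most $\mu$,
$$\|w\|_{L^2(\{\theta\cdot x>5\rho/2\})}\le C^m\big(e^{-\tau m}+\delta^me^{5R\tau m}\big)=2\big(C\delta^{1/(5R+1)}\big)^m .$$
Finitely many of these half-spaces cover $\Sigma$. So, for most $\mu$,
$$\|u-T_\delta f\|_{L^2(\Sigma)}\le(C\delta^\kappa)^m.\tag{5.5}$$

*Step 3. Decomposition into fields which are small along a ray.* Fix $x_1\in\overline B_1$ and write $y=x-x_1$. By (5.2), $f=O(|x|^{1-n-m})$. So its multipole expansion about $x_1$ contains only orders $k>m$. By (5.4) and (4.1),
$$f=\sum_{k>m}\int_{\mathcal N}\frac{(\omega\cdot y)^k}{|y|^{2k+n-2}}\,g_k(\omega)\,d\omega,\qquad|g_k|\le C^m(4C_0)^k .$$
Each integrand is harmonic for $y\ne0$. Since $|\omega\cdot y|\le|y|$, the series converges absolutely for $|y|\ge8C_0$. This region contains the unit neighborhood of $O$.

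Split $\mathcal N$ into finitely many pieces $\mathcal N_j$ of diameter at most $\delta$, and write $f=\sum_jf_j$ accordingly. Then $\|f_j\|\le C^m$. Pick $\omega_j\in\mathcal N_j$. Since $n\ge3$, there is a unit vector $e_j$ orthogonal to both $\operatorname{Re}\omega_j$ and $\operatorname{Im}\omega_j$. Let
$$I_j=\{x_1+te_j:5\rho\le t\le6\rho\}.$$
Within distance $5\delta$ of $I_j$ we have $|\omega\cdot y|\le C\delta$ for all $\omega\in\mathcal N_j$. Hence $|f_j|\le(C\delta)^m$ there.

Now $L=-c\Delta$ in $\Sigma$. By (4.2), for most $\mu$ the function $T_\delta f_j$ differs from a harmonic function $v_j$ by at most $(C\delta)^m$ in $H^1(\Sigma)$. By (4.3) and the mean value property,
$$\|v_j\|_{L^2(\Sigma)}\le C^m,\qquad|v_j|\le(C\delta)^m\quad\text{within distance }\delta\text{ of }I_j .$$
Lemma 5.2, with $e=e_j$, gives $|v_j^{\rm reg}|\le(C\delta^\kappa)^m$ in $B(x_1,\delta)$.

By (5.5), the harmonic function $u-\sum_jv_j$ is at most $(C\delta^\kappa)^m$ in $L^2(\Sigma)$, so its regular part obeys the same bound in $B_2$. Since $u^{\rm reg}=\mathcal R\mu$, we conclude that
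$$|\mathcal R\mu|\le(C\delta^\kappa)^m\quad\text{in }B(x_1,\delta).$$

Finitely many such balls cover $B_1$. In all, we have imposed (5.2) and $o(m^{n-1})$ further conditions on $\mu$. Since $C$ and $\kappa$ do not depend on $\delta$, it remains to take $\delta$ small. $\square$

## 6 Visibility of isotropic composites

We say that $\sigma$ has an *extremal phase* if there are a connected open set $U\subset\mathbb R^n$ and a constant $c$ such that:

1. $\sigma=c$ almost everywhere in some ball contained in $U$;
2. either $\sigma\ge c$ almost everywhere in $U$, or $\sigma\le c$ almost everywhere in $U$;
3. $\sigma\ne c$ on a subset of $U$ of positive measure.

Outside $U$ nothing is required beyond the bounds $K^{-1}\le\sigma\le K$. We can now prove our main result.

**Theorem 6.1.** *Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $\sigma$ be a measurable scalar conductivity with $K^{-1}\le\sigma\le K$ and $\sigma=1$ outside $\Omega$. If $\sigma$ has an extremal phase, then there is $C$ such that*
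$$s_j(\Lambda_\sigma-\Lambda_1)\ge\exp\big(-Cj^{1/(n-1)}\big)\qquad\text{for all }j\ge1.\tag{6.1}$$
*Moreover, the GPTs of $\sigma$ satisfy*
$$\limsup_{k+l\to\infty}\|M_{kl}\|^{1/(k+l)}>0.\tag{6.2}$$

Let us first note that the order in (6.1) is optimal. Suppose that $\Omega$ is a ball and $\sigma=1$ near $\partial\Omega$. If $u$ is the $\sigma$-harmonic extension of $\varphi'$ and $h$ is the harmonic extension of $\varphi$, then $\langle E\varphi,\varphi'\rangle=\int(\sigma-1)\nabla u\cdot\nabla h$. This is exponentially small in $k$ when $h$ has no terms of degree below $k$. Hence $s_j(E)\le C\exp(-C^{-1}j^{1/(n-1)})$, which is the mechanism behind [18, 21].

We use two classical facts.

* **Propagation of smallness** [1]. Let $O$ be open and connected, $B\subset O$ a ball, and $O'\subset O$ compact. There are $C$ and $\kappa\in(0,1)$ such that every harmonic $w$ in $O$ satisfies $\|w\|_{C^1(O')}\le C\|w\|_{L^2(B)}^\kappa\|w\|_{L^2(O)}^{1-\kappa}$.
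* **The Remez inequality** [5]. If $Z'$ is a subset of positive measure of a ball $B$ and $p$ is a real polynomial of degree at most $k$, then $\sup_B|p|\le(4n|B|/|Z'|)^k\sup_{Z'}|p|$.

*Proof of Theorem 6.1.* By (2.1), the bound (6.2) follows from (6.1) applied to a ball containing $\Omega$. Suppose then that $\sigma$ is almost invisible. Normalize as in Section 5, so that $\sigma=c$ in $B_{9\rho}\subset U$.

By condition 3 there is a ball $B_*=B(x_*,r_*)$ with $\overline B(x_*,3r_*)\subset U\setminus\overline B_1$, and a set $Z\subset B_*$ of positive measure on which $|\sigma-c|$ is bounded below. Write $2B_*=B(x_*,2r_*)$ and $U^c=\mathbb R^n\setminus U$.

For $\mu\in L^2(B_1)$ put $v=c^{-1}G\mu$. Use $v$ in the Dirichlet principle for $\int\bar\mu\,G_\sigma\mu$, and the current $c\nabla v$ in the dual principle. As in [15, 17], we obtain
$$\int(c-\sigma)|\nabla v|^2\le\int\bar\mu\,\mathcal R\mu\le\int\frac c\sigma(c-\sigma)|\nabla v|^2 .$$
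Let $V$ be the subspace given by Proposition 5.1, let $d\le2\dim\mathcal P_m$ be its codimension, and put $\eta=e^{-Mm/2}$. By condition 2, one of these two inequalities gives
$$\|\nabla G\mu\|_{L^2(Z)}^2\le C\big(\eta^2\|\mu\|_2^2+\|\nabla G\mu\|^2_{L^2(U^c)}\big),\qquad\mu\in V.\tag{6.3}$$

Let $\Phi\in L^2(Z)^n$. By (6.3) and the Riesz representation theorem, there are $g\in L^2(B_1)$ and $\Phi'\in L^2(U^c)^n$, depending linearly on $\Phi$, such that $\|g\|_2+\|\Phi'\|_2\le C\|\Phi\|_2$ and
$$\int_Z\Phi\cdot\nabla G\mu=\eta\int_{B_1}g\mu+\int_{U^c}\Phi'\cdot\nabla G\mu,\qquad\mu\in V.$$
Extend $\Phi$ and $\Phi'$ by zero, and let $w$ be the finite energy solution of $\Delta w=\nabla\cdot(\Phi-\Phi')$. Then $\|\nabla w\|_2\le C\|\Phi\|_2$, and $\int_{B_1}(w-\eta g)\mu=0$ for $\mu\in V$. So, if $\Phi$ satisfies $d$ suitable linear conditions, then $w=\eta g$ in $B_1$.

The function $w$ is harmonic in the connected set $U\setminus\overline B_*$, which contains $B_1$ and $\partial(2B_*)$. By propagation of smallness, applied in a bounded connected subset,
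$$\|w\|_{C^1(\partial(2B_*))}\le C\eta^\kappa\|\Phi\|_2 .$$
For a harmonic polynomial $p$ with $p(x_*)=0$, Green's formula now gives
$$\Big|\int_Z\Phi\cdot\nabla\bar p\,\Big|=\Big|\int_{\partial(2B_*)}(w\,\partial_\nu\bar p-\bar p\,\partial_\nu w)\Big|\le C\eta^\kappa\|\Phi\|_2\sup_{2B_*}|\nabla p|.\tag{6.4}$$

For large $m$ we have $\dim\mathcal P_{2m}-1>2\dim\mathcal P_m\ge d$. So there is a nonzero $p\in\mathcal P_{2m}$ with $p(x_*)=0$ for which $\Phi=1_Z\nabla p$ satisfies the $d$ conditions. Apply the Remez inequality to $|\nabla p|^2$ on the part of $Z$ where this function is at most twice its mean over $Z$. That part has measure at least $|Z|/2$, so
$$\sup_{2B_*}|\nabla p|\le C^m\|\nabla p\|_{L^2(Z)} .$$
Then (6.4) yields $1\le C^me^{-\kappa Mm/2}$ for all large $m$, with $C$ and $\kappa$ independent of $M$. This is false when $M$ is large. $\square$

## 7 Examples

**Example 1.** Suppose that in some ball $U$ the conductivity takes exactly two values, and that one of them is taken on a smaller ball. Then $\sigma$ has an extremal phase. So once a structure contains one such interface, no bounded, uniformly positive isotropic coating placed elsewhere can cancel its GPTs. The coating cannot even make the structure scatter like finitely many point multipoles.

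**Example 2.** Consider the $n$-dimensional version of the infinitely coated structure of [3, Proposition 3.1], with conductivities bounded above and below. Each of its interfaces falls under Example 1. Hence it is never a complete GPT-vanishing structure. This remains true if the layers have arbitrary shapes, if they accumulate at the outer boundary, or if all but two adjacent layers are replaced by arbitrary measurable isotropic material of bounded contrast.

**Example 3.** Suppose that $\sigma\not\equiv1$ takes finitely many values. If the phase of the best conductor, or that of the worst, contains a ball, we may take $U=\mathbb R^n$. The other phases may be arbitrary measurable sets. In particular, no composite of finitely many isotropic materials with open phases is invisible, even if its interfaces have infinite area.

**Example 4.** Isotropy of the coating is essential. Let $F$ be a diffeomorphism of a ball which is the identity near the boundary and equals $x\mapsto2x$ near the center. The push-forward $F_*1$ is uniformly elliptic and has the same DtN map as the constant $1$. Its core is homogeneous and isotropic, with conductivity $2^{2-n}$.

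## 8 Conclusion

We have shown that the cancellation scheme of [3], which works at every finite order, cannot be completed to all orders by isotropic materials of bounded contrast, whatever their geometry. A single extremal phase forces the boundary response to have singular values as large, up to the constant in the exponent, as those of an ordinary inclusion. This holds although the Calderón problem is not uniquely solvable among bounded measurable conductivities.

The constant in (6.1) is obtained by contradiction and is not explicit. We have not decided whether a nonconstant bounded measurable isotropic conductivity with no extremal phase can be invisible.
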